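\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{exam}{Example}[section]

\title{\Large\bf Superquadratic cyclicity of piecewise-polynomial systems\\ with a monodromic singular point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The largest known numbers of limit cycles bifurcating from an FF, FP or PP point of a piecewise-polynomial system of degree $n$ come from computations for $n\le5$. They all lie below the number $2(n+1)(n+2)$ of coefficients. We prove that this number is not a barrier: the maximal cyclicity of a PP point is at least $(1-o(1))n^2\log_2n$, and tangencies of multiplicity three already give $3n^2-O(n)$. We also construct, in every degree $n\ge2$, nondegenerate centers of each of the three types with cyclicity at least $2n^2+2n-6$. The proofs use an induction on the degree and need no computer algebra.
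\end{abstract}

\section{Introduction and main results}

Normal forms and Lyapunov constants serve two classical problems at a monodromic singular point. One is to distinguish a center from a focus. The other, a local version of Hilbert's sixteenth problem, is to find how many limit cycles can bifurcate from the point. This paper concerns the second problem for piecewise-smooth systems of arbitrary degree.

Consider the system
\begin{equation}\label{ge}
\begin{pmatrix}\dot x\\ \dot y\end{pmatrix}=
\begin{cases}
(X^+(x,y),Y^+(x,y))^\top&\text{if }y>0,\\
(X^-(x,y),Y^-(x,y))^\top&\text{if }y<0,
\end{cases}
\end{equation}
with orbits defined as in \cite{Fil}. We say that it has {\it degree $n$} if $X^\pm,Y^\pm$ are real polynomials of degree at most $n$. Suppose that orbits turn counterclockwise around the origin $O$. A subsystem is of type F if $O$ is an equilibrium with non-real eigenvalues. It is of type P if $O$ is an invisible tangent point, and then the order $2\ell^\pm-1$ of $Y^\pm(x,0)$ at $x=0$ is the {\it multiplicity} of the tangency. This gives the types FF, FP and PP of \cite{CGP}. With the half return maps $\Pi^\pm$, the displacement map and the Lyapunov constants are defined by
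\[
\Delta(x)=(\Pi^-)^{-1}(x)-\Pi^+(x)=\sum_{k\ge1}V_kx^k.
\]
We say that $O$ has {\it cyclicity at least $N$} in degree $n$ if, for every neighborhood $U$ of $O$, there are systems of degree $n$ arbitrarily close to \eqref{ge} with $N$ hyperbolic crossing limit cycles in $U$. As in \cite{FGN}, the perturbations need not preserve the singular point. Let $M^{FF}(n)$, $M^{FP}(n)$ and $M^{PP}(n)$ be the suprema of the cyclicity over the three types.

Lyapunov constants of any order can be computed by the recursion of \cite{NS} for PP type, and by the normal forms of Li, Chen and Zhang \cite{LCZ} for all three types (see also \cite{CLL}). Such computations treat one degree at a time. For FF type, Gouveia and Torregrosa \cite{GT1,GT2} obtained $26$, $43$ and $65$ small limit cycles for $n=3,4,5$. For PP type, Fazoli, Gouveia and Novaes \cite{FGN} recently obtained $15$, $31$ and $51$ for $n=2,3,4$. The last three numbers equal $2n^2+6n-5$, while system~\eqref{ge} has $2n^2+6n+4$ coefficients. It is therefore natural to ask whether the cyclicity keeps pace with the number of coefficients as $n$ grows, and whether it can exceed that number.

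Much less is known for general $n$. Smooth systems are special systems of FF type, and the logarithmic centers studied in \cite{GM} lead to bounds of size $n^2+O(n)$. We know of no earlier quadratic bound for FP or PP type. There are also growth estimates for the total number of limit cycles, such as those of Ascoli and Novaes \cite{AN} for piecewise systems and the quartic bound of Lundberg \cite{Lun} for smooth ones. These do not concern bifurcation from a single point of the above types.

We answer both questions. The first theorem reaches the number of coefficients asymptotically for every type.

\begin{thm}\label{T1}
For every $n\ge2$ and each of the types FF, FP and PP, there is a system~\eqref{ge} of degree $n$ with a center of that type whose cyclicity is at least
\[
2n^2+2n-6.
\]
Its tangencies, if any, have multiplicity one.
\end{thm}

The second theorem shows that each doubling of $\ell^\pm$ gains about $n^2$ further limit cycles.

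\begin{thm}\label{T2}
Let $\ell=2^m$ with an integer $m\ge0$, and let $n\ge3\ell$. There is a system~\eqref{ge} of degree $n$ with a center of PP type, with $\ell^+=\ell^-=\ell$, whose cyclicity is at least
\[
(m+2)(n-3\ell)^2 .
\]
\end{thm}

\begin{thm}\label{T3}
For every $n\ge8$,
\[
M^{PP}(n)\ge n^2\left(\log_2n-\log_2\log_2n-5\right).
\]
In particular, $M^{PP}(n)$ admits no quadratic upper bound.
\end{thm}

Note that in Theorems~\ref{T2} and \ref{T3} neither subsystem has an equilibrium near $O$.

Our centers have Darboux first integrals on both sides. We raise the degree by adding an invariant curve with a small exponent to each side. When the exponent tends to zero, the new Melnikov functions acquire a logarithmic singularity, whose coefficient is a difference of two residues. A Koszul complex counts the residues on each side, and an irrational exponent makes the two sides independent.

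Several ingredients have earlier sources. Obtaining cycles from the rank of the linearized displacement map is standard (see \cite{Chr,GT2}). Centers multiplied by a line of equilibria were perturbed in \cite{LPR}, and such a line is used in \cite{GS,AN} to gain one cycle per degree. For Theorem~\ref{T2} we combine our rank estimate with the folding method of Christopher and Lloyd \cite{CL}. That method was adapted to a switching line in \cite{AN}, where it gives order $n\log n$ cycles for piecewise Hamiltonian systems.

In section 2 we construct the centers and prove five lemmas. The theorems are proved in section 3. Section 4 contains consequences and the questions left open, and section 5 treats an explicit system.

\section{Preliminary lemmas}

We reflect the lower half plane onto the upper one. Precisely, to a pair of $1$-forms $\omega^\pm=A^\pm dx+B^\pm dy$ we associate system~\eqref{ge} with
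\begin{equation}\label{forms}
(X^+,Y^+)=(B^+,-A^+)(x,y),\qquad (X^-,Y^-)=(-B^-,-A^-)(x,-y).
\end{equation}
Then $\Pi^+$ and $(\Pi^-)^{-1}$ are given by integral arcs of $\omega^+$ and $\omega^-$, both lying in $y\ge0$.

A pair $\omega^\pm$ on the $(s,y)$-plane is called an {\it integrable center} if $\omega^\pm=W^\pm dH^\pm$ near $O$, with $H^\pm$ and $W^\pm>0$ analytic, and
\begin{itemize}
\item $H^+(s,0)=H^-(s,0)$, and this function has a nondegenerate maximum at $s=0$;
\item for each sign, either $\partial_yH^\pm(O)<0$ (type P), or $H^\pm$ has a nondegenerate maximum at $O$ (type F).
\end{itemize}
The associated system has a center of the indicated type.

Fix $m\ge0$ and $\ell=2^m$. {\it Whenever $m\ge1$, both sides are assumed to be of type P.} For $0\le j\le m$, the {\it $j$-th plane} has coordinates $(w,y)$ and is mapped to the $(s,y)$-plane by
\[
s=w^q,\qquad q:=2^{m-j}.
\]
We use the same letters for functions and forms and for their pullbacks. In the $j$-th plane, give $w$ and $dw$ the weight $2^j$, and give $y$ and $dy$ the weight $1$. Let $\Omega_j(T)$ be the space of real polynomial $1$-forms of weighted degree at most $T$. Thus the $m$-th plane is the $(s,y)$-plane, and $s$ has weight $\ell$ in every plane. The $0$-th plane will be the $(x,y)$-plane, and pairs in $\Omega_0(T)$ are exactly the systems of degree $T-1$. In that plane a side of type P has a tangency of multiplicity $2\ell-1$.

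In the $j$-th plane write $h(w):=H^\pm(w^q,0)$. For small $w>0$, let $\gamma^\pm(w)$ be the level arc of $H^\pm$ in $y\ge0$ from $(w,0)$ to the common endpoint $(\sigma(w),0)$, where $\sigma(w)<0$. For $\eta^\pm\in\Omega_j(T)$ define the {\it Melnikov function}
\begin{equation}\label{mel}
M(w)=\int_{\gamma^+(w)}\frac{\eta^+}{W^+}-\int_{\gamma^-(w)}\frac{\eta^-}{W^-}.
\end{equation}
Let $\rho_j$ be the dimension of the space of these functions. By analyticity, it can be computed on any subinterval of their domain.

For $j<m$, call a form {\it even} or {\it odd} if its pullback under $(w,y)\mapsto(-w,y)$ is itself or its negative. The even forms in $\Omega_j(T)$ are exactly the pullbacks of those in $\Omega_{j+1}(T)$. Since the arcs are symmetric, even forms contribute zero to \eqref{mel}, and an odd form contributes twice its integral over the half arc in $w\ge0$.

\begin{lm}\label{fold}
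Let $\omega^\pm\in\Omega_m(T)$ be an integrable center. Its pullback to the $0$-th plane has cyclicity at least $\sum_{j=0}^m2^j(\rho_j-1)$ in every degree $n\ge T-1$.
\end{lm}

\begin{proof}
{\it Step 1: obtain $\rho_j-1$ cycles in the $j$-th plane.}
Along an integral arc of $\omega^\pm+\varepsilon\eta^\pm$ we have $dH^\pm=-\varepsilon\eta^\pm/W^\pm$. Integrating and subtracting gives
\begin{equation}\label{disp}
h'(\sigma(w))\,\Delta(w)=\varepsilon M(w)+O(\varepsilon^2)
\end{equation}
on compact intervals of small $w>0$, and $\Delta$ is analytic in $(w,\varepsilon)$ there. Both subsystems cross $y=0$ upwards at $w$ and downwards at $\sigma(w)$. Hence each simple zero of $M$ gives a hyperbolic crossing limit cycle for small $\varepsilon\ne0$.

The Wronskian of a basis of the Melnikov functions is nonzero at points arbitrarily close to $0$. On a short compact interval $J\subset(0,\infty)$ around such a point, a nonzero Melnikov function has at most $\rho_j-1$ zeros, counted with multiplicity. Prescribing $\rho_j-1$ distinct zeros, we get forms $\eta^\pm$ for which $M$ has $\rho_j-1$ simple zeros inside $J$.

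{\it Step 2: pass from the $(j+1)$-th plane to the $j$-th plane.}
Put $N_m=\rho_m-1$ and $N_j=2N_{j+1}+\rho_j-1$. We show by descending induction that arbitrarily small perturbations in $\Omega_j(T)$ have $N_j$ hyperbolic crossing limit cycles in any given neighborhood of $O$. Step 1 proves this for $j=m$.

Let $j<m$ and fix $J$ and $\eta^\pm$ as in Step 1. Choose a small $c>0$ with $\sqrt{2c}<\min J$. In the $(j+1)$-th plane take a small perturbation with $N_{j+1}$ such cycles in $(-c,c)^2$. Let $\tilde\omega^\pm\in\Omega_j(T)$ be its pullback under $(w,y)\mapsto(w^2-c,y)$. This pair can be taken as close to $\omega^\pm$ as we wish. On each of $w>0$ and $w<0$ the map is an orbital equivalence, with the same time factor $2w$ for both subsystems. So $\tilde\omega^\pm$ has $2N_{j+1}$ hyperbolic crossing limit cycles in $0<|w|<\sqrt{2c}$.

The forms $\tilde\omega^\pm$ are even. Their arcs starting from $(w,0)$, $w\in J$, cross the $y$-axis and therefore end at $(-w,0)$. Hence the displacement map of $\tilde\omega^\pm+\varepsilon\eta^\pm$ on $J$ has the form $\varepsilon\Delta_1(w,\varepsilon,\tilde\omega^\pm)$ with $\Delta_1$ analytic. By \eqref{disp}, $\Delta_1(\cdot,0,\omega^\pm)$ has $\rho_j-1$ simple zeros, and these persist for $\tilde\omega^\pm$ near $\omega^\pm$ and small $\varepsilon$. We choose $\varepsilon\ne0$ last, so small that the $2N_{j+1}$ inner cycles also persist. This gives $N_j$ cycles. Since $N_0=\sum_j2^j(\rho_j-1)$, the lemma follows.
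\end{proof}

We now construct centers for which all the $\rho_j$ are large. Fix $r\ge3$. Put $\delta^\pm=1$ for a side of type P and $\delta^\pm=0$ for a side of type F, and let $s_i:=1/(i+1)$. Our data are numbers $\lambda_i\ge0$ and real polynomials $g_i^\pm(y)$ of degree at most $\ell$ with $g_i^\pm(0)=0$, where $3\le i\le r$. Put $f_i^\pm:=s_i-s+g_i^\pm(y)$. For $2\le k\le r$ define
\begin{equation}\label{darb}
\begin{aligned}
C_k^\pm&:=1-s^2-\delta^\pm y-y^{2\ell}+\sum_{i=3}^k\frac{\lambda_i}{s_i}\left(s-(g_i^\pm)'(0)\,y\right),\\
H_k^\pm&:=\log C_k^\pm+\sum_{i=3}^k\lambda_i\log f_i^\pm,\qquad
W_k^\pm:=C_k^\pm\prod_{i=3}^kf_i^\pm .
\end{aligned}
\end{equation}
Then $\omega_k^\pm:=W_k^\pm dH_k^\pm$ belongs to $\Omega_m(k\ell)$, and $H_k^+=H_k^-$ on $y=0$. The sum in $C_k^\pm$ is chosen so that $dH_k^\pm(O)=-\delta^\pm dy$. We shall take the data close to the {\it model data}
\[
\lambda_i=0,\qquad g_3^+(y)=y,\qquad g_i^\pm(y)=2y\ \text{ in all other cases}.
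\]

\begin{lm}\label{geom}
For all data in some neighborhood of the model data, the following statements hold in the $(s,y)$-plane.
\begin{description}
\item[(a)] For $2\le k\le r$, the pair $\omega_k^\pm$ is an integrable center of the prescribed type. Its arcs $\gamma^\pm(s)$ exist for $0<s\le s_{k+1}$. They are regular and transversal to $y=0$, and $W_k^\pm>0$ on them.
\item[(b)] For $2\le k<r$, the function $f_{k+1}^\pm$ is positive on these arcs except at $p=(s_{k+1},0)$, where $df_{k+1}^\pm\wedge dH_k^\pm\ne0$.
\item[(c)] For $3\le k<r$ there are $y_*^\pm>0$ such that, along $s=s_{k+1}+g_{k+1}^\pm(y)$, we have $s>0$ on $[0,y_*^\pm]$, $dH_k^\pm/dy<0$ on $[0,y_*^\pm)$, and
\[
H_k^\pm=\mu^\pm\log(y_*^\pm-y)+O(1),\qquad \mu^+=\lambda_3,\quad\mu^-=1.
\]
\end{description}
\end{lm}

\begin{proof}
On the rectangle $|s|\le(s_k+s_{k+1})/2$, $0\le y\le1/3$, the factors of $W_k^\pm$ are bounded below by a positive constant. So $H_k^\pm$ is $C^2$-close there to $\log(1-s^2-\delta^\pm y-y^{2\ell})$. Its restriction to $y=0$ is strictly concave with maximum at $0$. If $\delta^\pm=1$, then $\partial_yH_k^\pm<0$ and the level arcs are graphs over the $s$-axis. If $\delta^\pm=0$, then $\ell=1$ and $H_k^\pm$ is strictly concave with maximum at $O$. The model arcs in question avoid the top and the vertical sides of the rectangle. This proves (a).

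For the model data, $s\le s_{k+1}$ on $\gamma^\pm(s_{k+1})$, so $f_{k+1}^\pm\ge y$ there. Thus $f_{k+1}^\pm$ has positive derivative along this arc at $p$ and is positive on the rest of it. Both properties persist, because $f_{k+1}^\pm(p)=0$ for all data. Since $f_{k+1}^\pm$ decreases in $s$, it is also positive on the smaller arcs. This proves (b).

For the model data, the curve in (c) is $s=s_{k+1}+2y$. Along it $C_k^\pm$ has negative derivative for $y\ge0$. The $f_i^\pm$ with $i\le k$ are positive constants, except for $f_3^+=s_3-s_{k+1}-y$. This last function vanishes at a point with $y<1/4$ and $s<1/2$, where $C_k^+>0$. So the first factor to vanish is $f_3^+$ on the upper side and $C_k^-$ on the lower side, and the zero is simple. This persists for nearby data. The derivative of $\log C_k^\pm$ stays below a negative constant, that of $\lambda_3\log f_3^+$ is nonpositive, and those of the other terms are uniformly small. This proves (c).
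\end{proof}

From now on all data lie in this neighborhood. Fix $2\le k<r$ and work in the $j$-th plane, where $p$ means the point $(w_0,0)$ with $w_0=s_{k+1}^{1/q}$. For $\eta\in\Omega_j((k+1)\ell)$ define the {\it residue}
\begin{equation}\label{res}
R^\pm_\eta:=\frac{\eta\wedge\omega_k^\pm}{W_k^\pm\,df_{k+1}^\pm\wedge\omega_k^\pm}\bigg|_{f_{k+1}^\pm=0}.
\end{equation}
By Lemma~\ref{geom}(b), $H_k^\pm$ is a coordinate on the curve $f_{k+1}^\pm=0$ near $p$. We regard $R_\eta^\pm$ as an analytic germ in this coordinate, at the common value $H_k^+(p)=H_k^-(p)$. Let $\mathcal R_j^\pm$ be the space of these germs, where $\eta$ is arbitrary if $j=m$ and odd if $j<m$.

\begin{lm}\label{kos}
Suppose that $\lambda_3,\dots,\lambda_k>0$ and that, for each sign, $g_3^\pm,\dots,g_k^\pm$ have degree $\ell$ and distinct leading coefficients. Then $g_{k+1}^\pm$ can be chosen arbitrarily close to the model, with degree $\ell$ and a new leading coefficient, so that
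\[
\dim\mathcal R_m^\pm=2k\ell,\qquad \dim\mathcal R_j^\pm\ge kq\ell\quad(0\le j<m).
\]
\end{lm}

\begin{proof}
Fix a sign and omit it. In the $j$-th plane write $\omega_k=A\,dw+B\,dy$ and $f=f_{k+1}$.

{\it Step 1: choose the curve.}
The leading weighted homogeneous parts of the factors of $W_k$ are $-(w^{2q}+y^{2\ell})$ and $b_iy^\ell-w^q$, with distinct real $b_i\ne0$. On $\mathbb C^2\setminus\{0\}$ their zero sets are disjoint, and each has nonzero differential on its zero set. Let $\widehat W$ be their product and let $\widehat\omega$ be the part of $\omega_k$ of weighted degree $k\ell$.

At a nonzero point where $\widehat W=0$, the form $\widehat\omega$ is a nonzero multiple of the differential of the vanishing factor. At all other points,
\[
\widehat\omega\,(2^jw\partial_w+y\partial_y)=\ell\Big(2+\sum_{i=3}^k\lambda_i\Big)\widehat W\ne0.
\]
Thus $\widehat\omega$ has no zero in $\mathbb C^2\setminus\{0\}$. In particular $A$ and $B$ are coprime, so $\omega_k$ has finitely many complex zeros.

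A generic $g_{k+1}$ makes $f$ nonzero at those zeros which have $y\ne0$. A point with $y=f=0$ has $w^q=s_{k+1}$, and $A\ne0$ there by Lemma~\ref{geom}(a). Hence we can choose $g_{k+1}$, with a new nonzero leading coefficient, so that $A,B,f$ have no common complex zero in any of the $m+1$ planes. Moreover, $s_{k+1}+g_{k+1}(y)$ has a simple root near the root of its linear model. So $f=s_{k+1}+g_{k+1}(y)-w^q$ is irreducible over $\mathbb C$, by Eisenstein's criterion.

{\it Step 2: find the forms with zero residue.}
We claim that $R_\eta=0$ if and only if
\begin{equation}\label{ker}
\eta=\varphi\,\omega_k+f\eta',
\end{equation}
where $\eta'\in\Omega_j(k\ell)$ and $\varphi$ is a polynomial of weighted degree at most $\ell$. Such forms clearly have zero residue.

Conversely, let $\eta=a\,dw+b\,dy$ and $R_\eta=0$. By irreducibility, $aB-bA=uf$ for a polynomial $u$. Homogenize with a new variable of weight $1$, giving $A,B,f$ the degrees $k\ell-2^j$, $k\ell-1$, $\ell$, and giving $a,b$ the degrees $(k+1)\ell-2^j$, $(k+1)\ell-1$. By Step 1, the homogenized $A,B,f$ vanish simultaneously only at the origin of $\mathbb C^3$. Three weighted homogeneous polynomials with this property form a regular sequence. Their Koszul complex is then exact in positive degrees, so every relation among them is a combination of the three trivial ones \cite[Chapters 17, 18]{Eis}. Therefore $(a,b)=\varphi(A,B)+f(a',b')$ with weighted homogeneous coefficients of the corresponding degrees. Setting the new variable equal to $1$ gives \eqref{ker}.

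{\it Step 3: count dimensions.}
Counting monomials gives $\dim\Omega_j(k\ell)=kq(k\ell+1)$, and the polynomials $\varphi$ form a space of dimension $(q+1)(\ell+2)/2$. The right-hand side of \eqref{ker} vanishes only when $(\varphi,\eta')$ is a constant multiple of $(f,-\omega_k)$. So the map $\eta\mapsto R_\eta$ on $\Omega_j((k+1)\ell)$ has rank
\begin{equation}\label{count}
q\big((2k+1)\ell+1\big)-\frac{(q+1)(\ell+2)}2+1=2kq\ell+\frac{(q-1)\ell}2 .
\end{equation}
For $j=m$ we have $q=1$, and this is $2k\ell$.

For $j<m$ the kernel \eqref{ker} is the sum of its even and odd parts. The rank on even forms is the rank in the $(j+1)$-th plane, namely \eqref{count} with $q$ replaced by $q/2$. Hence the rank on odd forms is $kq\ell+q\ell/4\ge kq\ell$.
\end{proof}

The next lemma says that the two subsystems contribute independently.

\begin{lm}\label{sep}
If $k\ge3$ and $\lambda_3>0$ is irrational, then $\mathcal R_j^+\cap\mathcal R_j^-$ contains only constants.
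\end{lm}

\begin{proof}
Let $R$ belong to both spaces. On each segment in Lemma~\ref{geom}(c) we have $s>0$, so $w=s^{1/q}$ is analytic in $y$. Thus \eqref{res} is meromorphic in $y$ on the closed interval $[0,y_*^\pm]$. The function $H_k^\pm$ maps $[0,y_*^\pm)$ diffeomorphically onto $(-\infty,H_k^\pm(p)]$. So both expressions for $R$ continue meromorphically along this half line, and they agree on it.

Suppose that $R$ is not constant. Let $R_\infty$ be the limit of $R(t)$ as $t\to-\infty$ if that limit is finite, and let $R_\infty=0$ otherwise. On each side, $R-R_\infty$ has a nonzero integer order $\nu^\pm$ at $y_*^\pm$. By Lemma~\ref{geom}(c),
\[
\log|R(t)-R_\infty|=\frac{\nu^+}{\lambda_3}\,t+O(1)=\nu^-t+O(1)\qquad\text{as }t\to-\infty.
\]
Then $\lambda_3=\nu^+/\nu^-$ is rational, a contradiction.
\end{proof}

Let $\rho_j(k)$ denote the number $\rho_j$ for the center $\omega_k^\pm$ and $T=k\ell$. Put $\chi_m=1$ and $\chi_j=0$ for $j<m$.

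\begin{lm}\label{step}
Fix the data with indices at most $k$, and fix $g_{k+1}^\pm$. For all sufficiently small $\lambda_{k+1}>0$,
\[
\rho_j(k+1)\ge\rho_j(k)+\dim(\mathcal R_j^++\mathcal R_j^-)+\chi_j,\qquad 0\le j\le m.
\]
\end{lm}

\begin{proof}
{\it Step 1: consider $\lambda_{k+1}=0$.}
In this case $H_{k+1}^\pm=H_k^\pm$ and $W_{k+1}^\pm=W_k^\pm f_{k+1}^\pm$. Let $\mathcal M$ be the space of the corresponding functions \eqref{mel}, with $\eta^\pm\in\Omega_j((k+1)\ell)$. For $j<m$ it suffices to use odd forms. By Lemma~\ref{geom}(b), these functions are analytic on $(0,w_0)$.

Fix a sign, and use $H=H_k^\pm$ and $f=f_{k+1}^\pm$ as coordinates near $p$. On level curves of $H$ the form $\eta/(W_k^\pm f)$ equals $G(H,f)\,df/f$, where $G$ is analytic and $G(H,0)=R_\eta^\pm(H)$. The arc starts at $f=s_{k+1}-w^q$. Integrating up to a fixed small positive value of $f$ gives
\[
-R_\eta^\pm(h(w))\log(s_{k+1}-w^q)
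\]
plus a function analytic at $w_0$. The rest of the arc, or of the half arc when $j<m$, stays away from $f=0$ and also contributes a function analytic at $w_0$. Hence
\begin{equation}\label{log}
M(w)=-(2-\chi_j)\big(R^+_{\eta^+}-R^-_{\eta^-}\big)(h(w))\,\log(s_{k+1}-w^q)+E(w),
\end{equation}
with $E$ analytic at $w_0$.

The logarithm is not meromorphic at $w_0$, so $M$ determines $R^+_{\eta^+}-R^-_{\eta^-}$. We obtain a linear map from $\mathcal M$ onto $\mathcal R_j^++\mathcal R_j^-$. Its kernel contains all Melnikov functions of $\omega_k^\pm$, since these arise from $\eta^\pm\in f_{k+1}^\pm\Omega_j(k\ell)$. Therefore
\[
\dim\mathcal M\ge\rho_j(k)+\dim(\mathcal R_j^++\mathcal R_j^-).
\]

{\it Step 2: consider small $\lambda:=\lambda_{k+1}>0$.}
For fixed $\eta^\pm$, the Melnikov function of $\omega_{k+1}^\pm$ converges pointwise on $0<w<s_{k+2}^{1/q}$ to that of Step 1 as $\lambda\to0$. Linear independence of finitely many functions is detected by a determinant of their values, so it persists for small $\lambda$. This proves the lemma for $j<m$.

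For $j=m$ there is one more function. Write $f=f_{k+1}^+$, and take $\eta^-=0$ and
\[
\eta^+=\frac{W_{k+1}^+}{\lambda f}\,d\big(H_{k+1}^+-\lambda\log f\big)\in\Omega_m(k\ell).
\]
On level curves of $H_{k+1}^+$ we have $\eta^+/W_{k+1}^+=-df/f^2$. The Melnikov function is thus
\[
\frac1{s_{k+1}-\sigma(s)}-\frac1{s_{k+1}-s},
\]
where $\sigma$ depends continuously on $\lambda$. Its limit as $\lambda\to0$ continues analytically to $(0,s_{k+1})$ and has a pole at $s_{k+1}$. By \eqref{log}, this limit does not belong to $\mathcal M$. Adjoining it to a basis of $\mathcal M$ in the determinant argument gives the additional $1$.
\end{proof}

\section{Proofs of main results}

All three theorems come from one estimate, which we establish first.

\begin{proof}[Proofs of Theorems~\ref{T1} and \ref{T2}]
{\it Step 1: construct the center.}
Fix $m\ge0$, $r\ge3$ and the type. We start from $\omega_2^\pm=dC_2^\pm$. In the $m$-th plane, $W_2^+$ has the constant value $1-s^2$ on $\gamma^+(s)$. Take $\eta^-=0$. The form $\eta^+=ds$ gives $M=-2s/(1-s^2)$. The form $\eta^+=y\,ds$ gives $M=-S(s)/(1-s^2)$, where $S(s)=O(s^2)$ is the positive area under the arc. Hence $\rho_m(2)\ge2$.

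For $k=2,\dots,r-1$ in turn, choose $g_{k+1}^\pm$ by Lemma~\ref{kos} and then $\lambda_{k+1}>0$ by Lemma~\ref{step}, taking $\lambda_3$ irrational. For $k=2$ we use only $\dim(\mathcal R_j^++\mathcal R_j^-)\ge\dim\mathcal R_j^+$. For $k\ge3$, Lemma~\ref{sep} gives
\[
\dim(\mathcal R_j^++\mathcal R_j^-)\ge\dim\mathcal R_j^++\dim\mathcal R_j^--1.
\]
Summing the increments, we obtain
\begin{align}
\rho_m(r)&\ge2+(4\ell+1)+\sum_{k=3}^{r-1}4k\ell=2\ell(r^2-r-4)+3,\label{rm}\\
\rho_j(r)&\ge2q\ell+\sum_{k=3}^{r-1}(2kq\ell-1)=q\ell(r^2-r-4)-r+3\quad(j<m).\notag
\end{align}
Recall that $2^jq=\ell$. By Lemma~\ref{fold}, the pullback of $\omega_r^\pm$ under $s=x^\ell$ defines a center whose cyclicity in every degree $n\ge r\ell-1$ is at least
\begin{equation}\label{main}
(m+2)\ell^2(r^2-r-4)-(\ell-1)(r-2)+2\ell .
\end{equation}

{\it Step 2: prove Theorem~\ref{T1}.}
Take $m=0$, so that all three types are allowed, and take $r=n+1$. Then \eqref{main} equals $2(n^2+n-4)+2=2n^2+2n-6$.

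{\it Step 3: prove Theorem~\ref{T2}.}
Take PP type and $r=\lfloor(n+1)/\ell\rfloor\ge3$. Since
\[
r^2-r-4=(r-2)^2+3r-8\ge(r-2)^2+(r-2),
\]
the number \eqref{main} is at least $(m+2)\ell^2(r-2)^2$. Finally, $\ell(r-2)\ge n-3\ell\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Put $L=\log_2n\ge3$ and $K=L-\log_2L+1$, so that $0<K\le L$. Choose $\ell=2^m$ with $n/(2L)<\ell\le n/L$. Then $n\ge3\ell$ and $m+2>K$. By Theorem~\ref{T2},
\[
\frac{M^{PP}(n)}{n^2}\ge K\Big(1-\frac3L\Big)^2\ge K-\frac{6K}L\ge L-\log_2L-5 .\qedhere
\]
\end{proof}

\section{Corollaries and discussions}

The number of coefficients is already exceeded at the first degenerate invisible tangency. Taking $m=1$ in \eqref{main} gives the following.

\begin{cor}
For $r\ge3$, there is a PP center of degree $n=2r-1$, with both tangencies of multiplicity three, whose cyclicity is at least $12r^2-13r-42$. For $r\ge7$ this exceeds the number $8r^2+4r$ of coefficients of system~\eqref{ge}.
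\end{cor}

For example, in degree $13$ we obtain $455$ limit cycles from one point, while the system has $420$ coefficients.

The rank estimate also gives information about the Lyapunov constants computed in \cite{LCZ,NS}.

\begin{cor}
Let $n\ge2$. Take one of the centers constructed for Theorem~\ref{T1}, and perturb it in degree $n$ keeping $X^\pm(O)$ and $Y^\pm(O)$ fixed. Then at least $2n^2+2n-9$ Lyapunov constants have linearly independent differentials at the center. In particular, the ideal of all Lyapunov constants needs at least this many generators.
\end{cor}

\begin{proof}
Under these perturbations $O$ remains a nondegenerate monodromic point of the same type, and $\Delta$ is analytic in $x$ and the coefficients near $x=0$. The perturbations satisfy four linear conditions. By \eqref{rm} with $\ell=1$ and $r=n+1$, their Melnikov functions span a space of dimension at least $2n^2+2n-9$. By \eqref{disp}, this dimension is the rank of the family $(dV_k)_{k\ge1}$. The differentials of any generators of the ideal span all the $dV_k$, which gives the last assertion.
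\end{proof}

Our results are lower bounds, and we do not determine the true order of growth. For $n\le5$, the numbers in \cite{FGN,GT1,GT2} are larger than those of Theorem~\ref{T1}. For tangencies of multiplicity one, we obtain the leading term of the expression $2n^2+6n-5$ suggested by the values in \cite{FGN}, but not its linear term.

The extra factor in Theorem~\ref{T3} comes from splitting a degenerate tangency. In Lemma~\ref{fold}, each cycle made in the $j$-th plane appears in $2^j$ different nests, at no further cost in coefficients. This mechanism requires both sides to be of type P with high multiplicity. We leave open whether $M^{FF}(n)$ and $M^{FP}(n)$ are also superquadratic.

\section{Applications}

The centers in section 3 depend on a chain of small exponents. Superquadratic growth, with a smaller constant, can be seen directly in the simplest truncation of the PP normal form of \cite{LCZ}.

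\begin{exam}
Let $\ell=2^m$ and $n\ge2\ell-1$. The center of
\begin{equation}\label{ex}
\begin{pmatrix}\dot x\\ \dot y\end{pmatrix}=
\begin{cases}
(-1,\;x^{2\ell-1})^\top&\text{if }y>0,\\
(1,\;x^{2\ell-1})^\top&\text{if }y<0
\end{cases}
\end{equation}
has cyclicity at least $(m+1)\ell(n+2-\ell)-2\ell+1$ in degree $n$.
\end{exam}

Indeed, by \eqref{forms}, system~\eqref{ex} is the pullback under $s=x^\ell$ of the integrable center with $W^\pm=1$ and $H^\pm=-y-s^2/(2\ell)$. In the $j$-th plane take $\eta^-=0$ and $\eta^+=w^{2a}y^b\,dw$, where
\[
0\le a<q,\qquad 0\le b\le n+1-(2a+1)2^j .
\]
These forms belong to $\Omega_j(n+1)$, and there are $q(n+2-\ell)$ of them. Their Melnikov functions are
\[
-\int_{-w}^wu^{2a}\Big(\frac{w^{2q}-u^{2q}}{2\ell}\Big)^b du=-c_{ab}\,w^{2a+1+2qb},\qquad c_{ab}>0.
\]
The exponents are distinct, so $\rho_j\ge q(n+2-\ell)$, and Lemma~\ref{fold} gives the stated bound. In particular, for $n=2\ell-1$ at least
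\[
\frac{(n+1)(n+3)}4\log_2(n+1)-n
\]
hyperbolic crossing limit cycles bifurcate from the origin of \eqref{ex} without raising its degree.

\end{document}
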